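\documentclass[11pt,a4paper]{amsart}

\usepackage{a4wide}
\usepackage{amsfonts,amsthm,amsmath,amssymb}
\usepackage{enumerate}

\theoremstyle{plain}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{thm}[lem]{Theorem}

\theoremstyle{definition}
\newtheorem{defn}[lem]{Definition}
\newtheorem{rem}[lem]{Remark}

\theoremstyle{remark}
\newtheorem*{notation}{Notation}

\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\II}{\mathcal I}
\newcommand{\HH}{\mathcal H}
\newcommand{\reach}{\rightsquigarrow}

\begin{document}

\title[A short proof of singularity for resonant AM-systems]{A short proof of the singularity of stationary measures for resonant piecewise affine interval homeomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
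We give a short proof of the theorem of Bara\'nski and \'Spiewak on the singularity, the support and the dimension of the support of the stationary measure for resonant Alsed\`a--Misiurewicz systems. We identify the support with the survivor set of one expanding map with a hole. All resonances are treated at once, and no infinite iterated function systems are needed.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Random compositions of one-dimensional homeomorphisms have been studied for several decades, both for groups acting on the circle and for semigroups acting on the interval (see e.g.~\cite{DKN,GH,CS} and the references therein). If the maps $f_1,\ldots,f_m$ are applied independently with probabilities $p_1,\ldots,p_m$, then the long-term statistics of trajectories are described by \emph{stationary measures}, that is, by the Borel probability measures satisfying
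\[
\mu = p_1\,(f_1)_*\mu+\cdots+p_m\,(f_m)_*\mu.
\]
It is usually hard to decide whether such a measure is singular with respect to the Lebesgue measure (see \cite{Navas}). The example of Bernoulli convolutions shows that the difficulty is present already for two affine maps (see \cite{PSS}).

Alsed\`a and Misiurewicz \cite{AM} considered pairs $\{f_-,f_+\}$ of increasing homeomorphisms of $[0,1]$, each made of two affine pieces, with $f_-$ moving interior points to the left and $f_+$ moving them to the right. These pairs are now called \emph{AM-systems}. When both endpoints repel on average, there is exactly one stationary measure $\mu$ giving them no mass, and it was conjectured in \cite{AM} that $\mu$ is typically singular. Bara\'nski and \'Spiewak \cite{BS1} proved singularity for a class of symmetric systems whose slopes are in \emph{resonance}, i.e.~have the form $\rho^l$ and $\rho^{-k}$ with integer $k,l$. They showed that the support of $\mu$ is then a Cantor set, found its Hausdorff dimension and described it in terms of trajectories. Later they obtained singularity for an open set of parameters by an entropy estimate \cite{BS2}, which does not determine the support. Singularity is also generic in larger spaces of interval homeomorphisms \cite{CzS,BR}.

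In this paper we give a new proof of the main theorem of \cite{BS1} (Theorem~\ref{thm:main} below). The original argument, which is the only one known to us, treats the cases $l=1$ and $l>1$ separately. In the second case it builds an invariant family of intervals indexed by finite words and determines how every composition of $f_\pm$ acts on it. The support is then assembled from copies of the limit set of an infinite iterated function system. Its dimension is found from the theory of such systems, with a further estimate for the points added in taking closures.

We replace this construction by one observation. There is a map $T$, with two branches of slope $1/\rho$ and a hole between them, such that each affine piece of $f_\pm$ is either a branch of $T^k$ or an inverse branch of $T^l$. The support of $\mu$ turns out to be the set $\Lambda$ of points whose $T$-orbits never fall into the hole. Trajectories approach $\Lambda$ because a count of visits along the $T$-orbit cannot decrease under $f_\pm$. They approach every point of $\Lambda$ because the inverse branches of $T$ are realized by compositions of $f_\pm$. The dimension of $\Lambda$ is read off from two linear equations. Apart from the existence of $\mu$, the only result about measures that we quote for Theorem~\ref{thm:main} is the mass distribution principle. For completeness, we also recover the formula of \cite{BS1} for the dimension of $\mu$ when $l=1$ (Theorem~\ref{thm:l=1}).

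Several ingredients come from \cite{BS1}: the inequality $\rho x_-<1/2$ as a form of the hypothesis, the set $I$ and (up to rescaling) the maps $\psi_r$ of Section~\ref{sec:proof}, the use of coprimality to multiply by $\rho$, and the insight that each jump over the central interval adds a level to the Cantor set. The measure written down in Section~\ref{sec:l=1} was also found there. Describing an exceptional minimal set by one expanding map is a classical idea, see Ghys and Sergiescu \cite{GS} and Cantwell and Conlon \cite{CC}, and survivor sets of interval maps have a large literature (see e.g.~\cite{Urb,SLD}). Our dimension count is a two-vertex case of the method of Mauldin and Williams \cite{MW}. What is new here is the description of resonant AM-systems by the map $T$, and the arguments based on it.

The paper is organized as follows. Section~\ref{sec:results} gives the definitions and the statements, and Section~\ref{sec:prelim} lists the standard facts that we use. Theorems~\ref{thm:main} and~\ref{thm:l=1} are proved in Sections~\ref{sec:proof} and~\ref{sec:l=1}, respectively.

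\section{Main results}\label{sec:results}

We use the terminology of \cite{BS1}, restricted to symmetric systems. Write $\II(x)=1-x$.

\begin{defn}
Let $0<a<1<b$. The \emph{symmetric AM-system} with slopes $a,b$ is the pair of homeomorphisms of $[0,1]$ given by
\[
f_-(x)=
\begin{cases}
ax &\text{for } x\in[0,x_-]\\
1-b(1-x) &\text{for } x\in[x_-,1]
\end{cases},
\qquad f_+=\II\circ f_-\circ\II,
\qquad\text{where } x_-=\frac{b-1}{b-a}.
\]
The break point of $f_+$ is $x_+=1-x_-$. The system has a \emph{$(k:l)$-resonance}, for relatively prime positive integers $k,l$, if $a=\rho^l$ and $b=\rho^{-k}$ for some $\rho\in(0,1)$.
\end{defn}

The maps are chosen with probabilities $p_-,p_+>0$, $p_-+p_+=1$. The \emph{Lyapunov exponents} at $0$ and $1$ are $p_-\log a+p_+\log b$ and $p_-\log b+p_+\log a$. If both are positive, then $\mu$ denotes the unique stationary measure with $\mu(\{0,1\})=0$ (see Theorem~\ref{thm:exist}).

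\begin{defn}
Set $y_-=f_-(x_-)$ and $y_+=f_+(x_+)=1-y_-$. The system is of \emph{disjoint type} if $y_-<y_+$, and then $(y_-,y_+)$ is its \emph{central interval}. A \emph{trajectory} of $x$ is a sequence $(f_{i_n}\circ\cdots\circ f_{i_1}(x))_{n\ge0}$ with $i_1,i_2,\ldots\in\{-,+\}$. A step of a trajectory is a \emph{jump over the central interval}, or briefly a \emph{jump}, if it leads from $[0,y_-]$ to $[y_+,1]$ or from $[y_+,1]$ to $[0,y_-]$. We denote by $\omega_\infty(x)$ the set of all limit points of those trajectories of $x$ which make infinitely many jumps.
\end{defn}

\begin{thm}[{\cite[Theorem~2.10]{BS1}}]\label{thm:main}
Consider a symmetric AM-system of disjoint type with positive Lyapunov exponents and a $(k:l)$-resonance, $k>l$. Let $\eta$ be the unique zero in $(1/2,1)$ of
\[
P(z)=z^{k+l}-2z^{k+1}+2z-1,
\]
and assume $\rho<\eta$. Then $\mu$ is singular, its support is perfect and nowhere dense,
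\[
\dim_H(\supp\mu)=\frac{\log\eta}{\log\rho}<1,
\]
and $\supp\mu=\omega_\infty(x)$ for every $x\in(0,1)$.
\end{thm}

\begin{rem}
The proof applies to any stationary measure with $\mu(\{0,1\})=0$, and makes no other use of the Lyapunov exponents. It also shows that the Hausdorff measure of $\supp\mu$ in its dimension is positive and finite.
\end{rem}

For $l=1$, the dimension of the measure itself is known as well.

\begin{thm}[{\cite[Theorem~2.12]{BS1}}]\label{thm:l=1}
Consider a symmetric AM-system of disjoint type with positive Lyapunov exponents and a $(k:1)$-resonance, $k\ge2$. Let $\eta_-,\eta_+$ be the unique numbers in $(0,1)$ with $\eta_-=p_-+p_+\eta_-^{k+1}$ and $\eta_+=p_++p_-\eta_+^{k+1}$. Then
\[
\dim_H\mu=
\frac{\sum_{r=1}^k r\big(\frac{p_+}{p_-}\eta_-^r\log\eta_-+\frac{p_-}{p_+}\eta_+^r\log\eta_+\big)}
{\sum_{r=1}^k r\big(\frac{p_+}{p_-}\eta_-^r+\frac{p_-}{p_+}\eta_+^r\big)\log\rho}.
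\]
For $p_-=p_+=1/2$ this equals $\dim_H(\supp\mu)=\log\eta/\log\rho<1$.
\end{thm}

\section{Preliminaries}\label{sec:prelim}

\begin{notation}
We write $\HH^d$ for the $d$-dimensional Hausdorff measure, $\dim_H$ for the Hausdorff dimension and $|J|$ for the length of an interval $J$. The dimension $\dim_H\nu$ of a finite measure $\nu$ is the infimum of the dimensions of Borel sets of full measure. The symbol $\sqcup$ denotes a disjoint union.
\end{notation}

The first result serves to define $\mu$.

\begin{thm}[see {\cite{AM,GH}, \cite[Theorem~1]{CS}}]\label{thm:exist}
An AM-system with positive Lyapunov exponents has exactly one stationary measure $\mu$ such that $\mu(\{0,1\})=0$.
\end{thm}

\begin{prop}[Mass distribution principle, {\cite[Section~4.1]{Fal}}]\label{prop:mdp}
If a compact set $F\subset\R$ carries a non-zero finite Borel measure $\nu$ with $\nu(J)\le C|J|^d$ for some $C,d>0$ and all intervals $J$, then $\HH^d(F)>0$.
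\end{prop}

The next fact is needed only for Theorem~\ref{thm:l=1}.

\begin{prop}[{\cite{Hut}, \cite[Theorem~5.2.5]{Edg}}]\label{prop:ss}
Let a non-empty compact set $F\subset\R$ be the disjoint union of its images under finitely many similarities $g_i$ with ratios $s_i\in(0,1)$, and let $(q_i)$ be a positive probability vector. Then there is a probability measure $\nu$ on $F$ with $\nu=\sum_i q_i\,(g_i)_*\nu$, and
$\dim_H\nu=\sum_i q_i\log q_i\big/\sum_i q_i\log s_i$.
\end{prop}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

\subsection*{Preliminaries}

We have $P(0)<0=P(1)$ and $P'(1)=l-k<0$, so the number of zeros of $P$ in $(0,1)$, counted with multiplicity, is odd. By Descartes' rule of signs, $P$ has at most three positive zeros. Hence it has exactly one zero $\eta$ in $(0,1)$, and it is negative on $(0,\eta)$ and positive on $(\eta,1)$. As $P(1/2)<0$, we have $\eta>1/2$.

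The definitions give
\begin{equation}\label{eq:points}
x_-=\frac{1-\rho^k}{1-\rho^{k+l}},\qquad y_+=\frac{1-\rho^l}{1-\rho^{k+l}},\qquad
y_-=\rho^lx_-,\qquad x_+=\rho^ky_+.
\end{equation}
Since $2\rho x_--1=P(\rho)/(1-\rho^{k+l})$, the assumption $\rho<\eta$ is equivalent to $\rho x_-<1/2$. Together with $l<k$, it yields
\[
x_+<y_-\le\rho x_-<\tfrac12<y_+<x_-.
\]
The words ``by symmetry'' will refer to conjugation by $\II$, which exchanges $f_-$ and $f_+$.

\subsection*{Construction of the set \boldmath$\Lambda$}

Define an expanding map on the complement of the \emph{hole} $(\rho x_-,1-\rho x_-)$ by
\[
T(x)=
\begin{cases}
x/\rho &\text{for } x\in[0,\rho x_-]\\
1-(1-x)/\rho &\text{for } x\in[1-\rho x_-,1]
\end{cases}.
\]
It commutes with $\II$, and
\begin{equation}\label{eq:T}
T^r(\rho^rx)=x\qquad\text{for } x\in[0,x_-],\ r\ge0.
\end{equation}
The \emph{$T$-orbit} of $x\in[0,1]$ is the sequence $x,T(x),T^2(x),\ldots$, which ends if it enters the hole. Let $\Lambda_n$ be the domain of $T^n$. These sets are compact and decrease to the \emph{survivor set}
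\[
\Lambda=\bigcap_{n\ge1}\Lambda_n.
\]
Clearly, $\II(\Lambda)=\Lambda=T^{-1}(\Lambda)$ and $0,1\in\Lambda$. By \eqref{eq:points} and \eqref{eq:T}, we have $T^l(y_-)=x_-$ and $T^k(x_+)=y_+$. By symmetry, $T^l(y_+)=x_+$ and $T^k(x_-)=y_-$. So the points $x_\pm,y_\pm$ are periodic and belong to $\Lambda$.

\subsection*{Description of trajectories}

Let
\[
I=[\rho y_+,\rho x_-]\cup\II([\rho y_+,\rho x_-]),
\]
and let $N(x)\in\{0,1,\ldots,\infty\}$ be the number of visits of the $T$-orbit of $x$ to $I$. The function $N$ is Borel. As $I$ is disjoint from the hole,
\begin{equation}\label{eq:N}
N(x)\ge n\quad\text{implies}\quad x\in\Lambda_n.
\end{equation}

\begin{lem}\label{lem:N}
We have $N(f_\pm(x))\ge N(x)$ for every $x\in[0,1]$. If the step from $x$ to $f_\pm(x)$ is a jump, then $N(f_\pm(x))\ge N(x)+1$.
\end{lem}

\begin{proof}
By symmetry, it suffices to consider $f_+$ for the first claim. If $x<x_+=\rho^ky_+$, then the points $x,\rho^{-1}x,\ldots,\rho^{-(k-1)}x$ are smaller than $\rho y_+$, so they are not in $I$. The $T$-orbit of $x$ consists of these points followed by the $T$-orbit of $\rho^{-k}x=f_+(x)$. Hence $N(f_+(x))=N(x)$.

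If $x\ge x_+$, then $f_+(x)=1-\rho^l(1-x)$ with $1-x\le x_-$. The $T$-orbit of $f_+(x)$ consists of the points $1-\rho^l(1-x),\ldots,1-\rho(1-x)$ followed by the $T$-orbit of $x$. Hence $N(f_+(x))\ge N(x)$.

Since $f_+(x)\ge x$, a jump made by $f_+$ means that $x\le y_-$ and $f_+(x)\ge y_+$, that is, $x\in[x_+,y_-]$. Then $1-x\in[y_+,x_-]$, so the additional point $1-\rho(1-x)$ lies in $I$. Jumps made by $f_-$ are symmetric.
\end{proof}

We write $x\reach x'$ if $x'$ lies on some trajectory of $x$. This relation is transitive.

\begin{lem}\label{lem:reach}
The following statements hold.
\begin{enumerate}[\rm(a)]
\item If $x\in[0,x_-]$, $j\in\Z$ and $\rho^jx\le y_+$, then $x\reach\rho^jx$.
\item Every $x\in(0,1)$ has a trajectory which makes infinitely many jumps and has $x_+$ as a limit point. The same holds for $x_-$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) As $k,l$ are relatively prime, $j=ml-nk$ for some integers $m,n\ge0$. The map $f_-$ is multiplication by $\rho^l$ on $[0,x_-]$, and $f_+^{-1}$ is multiplication by $\rho^k$ on $[0,y_+]$. Therefore $f_-^m(x)=\rho^{ml}x=f_+^{-n}(\rho^jx)$, so $\rho^jx=f_+^n\circ f_-^m(x)$.

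(b) Iterating $f_-$, we first bring $x$ into $(0,x_-]$. The interval $[x_+,y_-]=[\rho^ky_+,\rho^lx_-]$ contains $[x_+,x_+/\rho]$, so by (a) we can go on to a point $t\in[x_+,y_-]$. From any such $t$, the map $f_+$ makes a jump, and
\[
f_+(t)\le f_+(y_-)=1-\rho^ly_+\le1-\rho^ky_+=x_-.
\]
Using (a) again, we obtain
\[
f_+(t)\reach\rho^kf_+(t)=x_++\rho^{k+l}(t-x_+)\in[x_+,y_-].
\]
Repeating this step forever gives the required trajectory. The claim for $x_-$ follows by symmetry.
\end{proof}

\begin{lem}\label{lem:min}
If a closed set $S\subset[0,1]$ meets $(0,1)$ and satisfies $f_\pm(S)\subset S$, then $\Lambda\subset S$.
\end{lem}

\begin{proof}
By Lemma~\ref{lem:reach}(b), we have $x_\pm\in S$. Let $\delta$ be the maximum of $\dist(\cdot,S)$ on $\Lambda$, attained at $x$. By symmetry, we may assume $x\le\rho x_-$, so that $T(x)\in\Lambda\cap[0,x_-]$. Let $s$ be a point of $S$ nearest to $T(x)$. Then $s\le x_-$, because $x_-\in S$, and so $\rho s\in S$ by Lemma~\ref{lem:reach}(a). Consequently,
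\[
\delta\le|x-\rho s|=\rho\,|T(x)-s|\le\rho\delta,
\]
which gives $\delta=0$.
\end{proof}

\begin{prop}\label{prop:omega}
For every $x\in(0,1)$ we have $\omega_\infty(x)=\Lambda$.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:N} and \eqref{eq:N}, a trajectory stays in the closed set $\Lambda_n$ after its $n$th jump. If it makes infinitely many jumps, then all its limit points lie in $\Lambda$.

Conversely, let $y\in\Lambda$. From any point $t\in(0,1)$ we can arrive at a jump, by Lemma~\ref{lem:reach}(b). We can also arrive arbitrarily close to $y$, by Lemma~\ref{lem:min} applied to the closure of $\{t':t\reach t'\}$. Starting from $x$, alternately make a jump and move to within $1/n$ of $y$, for $n=1,2,\ldots$. This shows $y\in\omega_\infty(x)$.
\end{proof}

\subsection*{Support of \boldmath$\mu$}

\begin{prop}\label{prop:supp}
We have $\supp\mu=\Lambda$.
\end{prop}

\begin{proof}
Fix $n$ and let $E=\{x:N(x)\ge n\}$. By Lemma~\ref{lem:N}, we have $E\subset g^{-1}(E)$ for every composition $g$ of the maps $f_\pm$. By stationarity, $\mu(E)$ is an average, with positive weights, of the numbers $\mu(g^{-1}(E))$ over all compositions of a given length. Hence $\mu(g^{-1}(E)\setminus E)=0$ for every $g$. By Lemmas~\ref{lem:N} and~\ref{lem:reach}(b), the countably many sets $g^{-1}(E)$ cover $(0,1)$. Thus $\mu(E)=1$, and \eqref{eq:N} gives $\mu(\Lambda_n)=1$. As $n$ is arbitrary, $\supp\mu\subset\Lambda$.

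On the other hand, $\mu\ge p_\pm(f_\pm)_*\mu$ implies $f_\pm(\supp\mu)\subset\supp\mu$. Since $\supp\mu$ meets $(0,1)$, it contains $\Lambda$ by Lemma~\ref{lem:min}.
\end{proof}

\subsection*{Singularity of \boldmath$\mu$}

Let
\[
U=\Lambda\cap[\tfrac12,x_-],\qquad V=\Lambda\cap[y_+,x_-],\qquad \psi_r(t)=1-\rho^rt\quad\text{for } r\ge1.
\]
The sets $U,V$ are compact, and both contain the two points $y_+,x_-$.

\begin{lem}\label{lem:UV}
We have
\begin{equation}\label{eq:Lambda}
\Lambda=\{0,1\}\sqcup\bigsqcup_{r\ge1}\rho^rU\sqcup\bigsqcup_{r\ge1}\psi_r(U)
\end{equation}
and
\begin{equation}\label{eq:UV}
U=\bigsqcup_{r=1}^{k-1}\psi_r(U)\sqcup\psi_k(V),\qquad
V=\bigsqcup_{r=l}^{k-1}\psi_r(U)\sqcup\psi_k(V).
\end{equation}
\end{lem}

\begin{proof}
By \eqref{eq:T}, the sets $\rho^rU$, $r\ge1$, lie in $\Lambda\cap(0,\frac12)$. Conversely, if $x\in\Lambda\cap(0,\frac12)$, then the first point of its $T$-orbit which is not smaller than $\frac12$ has the form $\rho^{-r}x$ with $r\ge1$. This point is a value of the left branch of $T$, so it does not exceed $x_-$ and belongs to $U$. Thus $\Lambda\cap(0,\frac12)=\bigcup_{r\ge1}\rho^rU$ and, by symmetry, $\Lambda\cap(\frac12,1)=\bigcup_{r\ge1}\psi_r(U)$. Since $\rho x_-<\frac12$, the set $\psi_{r+1}(U)$ lies strictly to the right of $\psi_r(U)$. As $\frac12\notin\Lambda$, we obtain \eqref{eq:Lambda}.

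By \eqref{eq:points}, we have $x_-=\psi_k(y_+)\in\psi_k(U)$ and $y_+=\psi_l(x_-)=\min\psi_l(U)$. Moreover, $\psi_k(t)\le x_-$ holds exactly when $t\ge y_+$. Cutting the ordered union $\bigcup_r\psi_r(U)$ at $x_-$, and then at $y_+$, gives \eqref{eq:UV}.
\end{proof}

\begin{prop}\label{prop:dim}
The set $\Lambda$ is perfect, and $0<\HH^d(\Lambda)<\infty$ for $d=\log\eta/\log\rho$.
\end{prop}

\begin{proof}
The positive numbers $u=1-\eta^k$ and $v=\eta^l+\cdots+\eta^{k-1}$ satisfy
\begin{equation}\label{eq:uv}
u=\sum_{r=1}^{k-1}\eta^ru+\eta^kv,\qquad v=\sum_{r=l}^{k-1}\eta^ru+\eta^kv.
\end{equation}
The second equality is immediate. In the first one, the right side minus the left side equals $P(\eta)/(1-\eta)=0$.

Substituting \eqref{eq:UV} into itself, we partition $U$, for each $n\ge0$, into compact \emph{pieces of order $n$}. They have the form $Q=\psi_{r_1}\circ\cdots\circ\psi_{r_n}(W)$ with $W\in\{U,V\}$, so $0<\diam Q\le\rho^n$. In particular, $U$ has no isolated points, and $\Lambda$ is perfect by \eqref{eq:Lambda}.

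Give $Q$ the mass $\eta^{r_1+\cdots+r_n}u$ if $W=U$, and $\eta^{r_1+\cdots+r_n}v$ if $W=V$. By \eqref{eq:uv}, the mass of a piece is the sum of the masses of its subpieces of the next order. So the masses define a finite Borel measure $\nu$ on $U$, which has no atoms. Each piece is subdivided in one of the two ways \eqref{eq:UV}, up to similarity, and $\eta=\rho^d$. Hence there is $C>1$ such that
\[
C^{-1}(\diam Q)^d\le\nu(Q)\le C(\diam Q)^d,\qquad \diam Q\le C\dist(Q',Q'')
\]
for every piece $Q$ and any two distinct subpieces $Q',Q''\subset Q$ of the next order.

Covering $U$ by the pieces of order $n$ and letting $n\to\infty$, we get $\HH^d(U)\le C\nu(U)$. Now let $J$ be an interval containing at least two points of $U$, and let $Q$ be the piece of highest order containing $J\cap U$. Then $J$ meets two subpieces of $Q$ of the next order, so $\diam Q\le C|J|$ and $\nu(J)\le\nu(Q)\le C^{1+d}|J|^d$. All other intervals have measure zero. Proposition~\ref{prop:mdp} gives $\HH^d(U)>0$. Finally, $\HH^d(\Lambda)=2\sum_{r\ge1}\eta^r\,\HH^d(U)$ by \eqref{eq:Lambda}.
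\end{proof}

\begin{proof}[Proof of Theorem~\rm\ref{thm:main}]
By Propositions~\ref{prop:omega} and~\ref{prop:supp}, we have $\supp\mu=\Lambda=\omega_\infty(x)$ for every $x\in(0,1)$. By Proposition~\ref{prop:dim}, this set is perfect and has dimension $\log\eta/\log\rho$, which is smaller than $1$ since $\rho<\eta$. So it is a closed set of Lebesgue measure zero. Therefore it is nowhere dense and $\mu$ is singular.
\end{proof}

\section{Proof of Theorem~\ref{thm:l=1}}\label{sec:l=1}

Let $l=1$. Disjoint type now means $\rho x_-<1/2$, i.e.~$\rho<\eta$, so Section~\ref{sec:proof} applies. The two right sides in \eqref{eq:UV} coincide, which gives $U=V=\bigsqcup_{r=1}^k\psi_r(U)$.

For $\eta_\pm\ne1$, the equations defining $\eta_\pm$ are equivalent to
\[
\eta_-+\cdots+\eta_-^k=\frac{p_-}{p_+},\qquad \eta_++\cdots+\eta_+^k=\frac{p_+}{p_-}.
\]
Positivity of the Lyapunov exponents says that both right sides are smaller than $k$, so each equation has exactly one solution in $(0,1)$. It also follows that
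\[
\beta_r^-=\frac{p_-}{p_+}\eta_+^r,\qquad \beta_r^+=\frac{p_+}{p_-}\eta_-^r,\qquad r=1,\ldots,k,
\]
are probability vectors. Let $\nu_-$ be the measure on $U$ given by Proposition~\ref{prop:ss} for the maps $\psi_r\circ\psi_s$ with weights $\beta_r^-\beta_s^+$, and let $\nu_+=\sum_s\beta_s^+(\psi_s)_*\nu_-$. Then $\nu_-=\sum_r\beta_r^-(\psi_r)_*\nu_+$. Write $\sigma_j(t)=\rho^jt$ and consider the finite measure
\[
m=\sum_{j\ge1}\big(p_+\eta_-^j\,(\sigma_j)_*\nu_-+p_-\eta_+^j\,(\psi_j)_*\nu_+\big)
\]
on $(0,1)$. We check that it is stationary. On $U$, for $j\ge1$ and $1\le r\le k$, we have
\[
f_-\circ\sigma_j=\sigma_{j+1},\qquad f_-\circ\psi_r=\sigma_1\circ\psi_r,\qquad f_+\circ\sigma_{j+k}=\sigma_j.
\]
By symmetry, the remaining compositions $f_+\circ\psi_j$, $f_+\circ\sigma_r$, $f_-\circ\psi_{j+k}$ map $U$ into $(\frac12,1)$. So the restriction of $p_-(f_-)_*m+p_+(f_+)_*m$ to $(0,\frac12)$ equals
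\[
p_-p_+\sum_{j\ge2}\eta_-^{j-1}(\sigma_j)_*\nu_-
+p_-^2\sum_{r=1}^k\eta_+^r(\sigma_1\circ\psi_r)_*\nu_+
+p_+^2\sum_{j\ge1}\eta_-^{j+k}(\sigma_j)_*\nu_-.
\]
The middle term is $p_-p_+(\sigma_1)_*\nu_-$. Thus, for every $j\ge1$, the coefficient of $(\sigma_j)_*\nu_-$ is $p_+\eta_-^{j-1}(p_-+p_+\eta_-^{k+1})=p_+\eta_-^j$, as in $m$. The computation on $(\frac12,1)$ is the same, with the signs exchanged.

By Theorem~\ref{thm:exist}, $\mu$ is a multiple of $m$. It is therefore a countable sum of similar copies of $\nu_-$, and Proposition~\ref{prop:ss} yields
\[
\dim_H\mu=\dim_H\nu_-
=\frac{\sum_{r=1}^k(\beta_r^-\log\beta_r^-+\beta_r^+\log\beta_r^+)}{\sum_{r=1}^k r(\beta_r^-+\beta_r^+)\log\rho}.
\]
After substituting $\beta_r^\pm$, the terms $\log(p_-/p_+)$ and $\log(p_+/p_-)$ in the numerator cancel, and we obtain the stated formula. If $p_-=p_+=1/2$, then $\eta_-=\eta_+=\eta$ and the formula reduces to $\log\eta/\log\rho$, which is $\dim_H(\supp\mu)$ by Theorem~\ref{thm:main}. \qed

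\end{document}
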